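\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HU}{\widetilde{\Upsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bo}{\mathbf{o}}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Homogenized Upsilon invariants]{Braids whose homogenized Upsilon invariants are not piecewise linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Upsilon invariant of a knot is a piecewise linear function.
Feller and Hubbard asked whether its homogenization, an invariant of braids, is again piecewise linear with rational slopes.
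We give a negative answer by computing the invariant of an explicit braid on an interval, where it is a strictly convex rational function.
As a consequence, the singular points of the Upsilon invariants of knots with bounded braid index can be dense in an interval.
\end{abstract}

\maketitle

\section{Introduction}

The Upsilon invariant $\Upsilon_K(t)$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} assigns a piecewise linear function on $[0,2]$ to a knot $K$ in $S^3$.
It is a concordance homomorphism, it is symmetric about $t=1$, and it satisfies $|\Upsilon_K(t)|\le t\,g_4(K)$ on $[0,1]$.
By a construction of Brandenbursky \cite{B}, it yields an invariant of braids.
For $b$ in the braid group $B_n$, the \textit{homogenized Upsilon invariant\/} is
\[
\HU_b(t)=\lim_{m\to\infty}\frac{\Upsilon_{K_m}(t)}{m}\qquad(0\le t\le 1),
\]
where $K_m$ is the closure of $b^m\varepsilon_m$, and $\varepsilon_m$ is a shortest braid which makes this closure a knot.

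Feller and Krcatovich \cite{FK} showed that $\HU_b(t)=-t\wri(b)/2$ on $[0,2/n]$, where $\wri$ denotes the exponent sum.
Feller and Hubbard \cite[Theorem 1.3]{FH} proved that $\HU_b$ is also linear on $[2/n,2/(n-1)]$ for $n\ge3$, and that the change of slope at $2/n$ is $n$ times the fractional Dehn twist coefficient.
This was their main tool for the conjecture of Malyutin and Netsvetaev on the braid index.
In particular, $\HU_b$ is piecewise linear with rational slopes for all $3$--braids, although the homogenized signature function of Gambaudo and Ghys \cite{GG} need not be piecewise linear there (see \cite[Example 4.6]{FK}).

Feller and Hubbard asked whether $\HU_b$ is piecewise linear for every braid, and whether all its slopes are rational \cite[Question 7.1]{FH}.
They also posed a question on the location of the singular points of $\Upsilon_K$ for closures of $n$--braids \cite[Question 7.2]{FH}, and observed that an affirmative answer would imply piecewise linearity.
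We answer these questions in the negative.

\begin{theorem}\label{thm:main}
There is a pure braid $\gamma\in B_{100}$ such that
\[
\HU_\gamma(t)=-396t-\frac{t(2-50t)}{4-99t}\qquad\text{for $\frac{2}{51}\le t\le\frac{2}{50}$}.
\]
For every $n\ge100$, there is a positive $n$--braid whose homogenized Upsilon invariant is linear on no subinterval of $[2/51,2/50]$ and has irrational slopes.
\end{theorem}

This has a consequence for the Upsilon invariant itself.
A \textit{singular point\/} of $\Upsilon_K$ is a point where its slope changes.

\begin{theorem}\label{thm:singular}
There are knots $K_m$ $(m\ge1)$ of braid index at most $100$ such that every subinterval of $[2/51,2/50]$ of length $1/(10\sqrt m)$ contains a singular point of $\Upsilon_{K_m}$.
In particular, the Upsilon invariants of knots of braid index at most $100$ generate a group of infinite rank.
\end{theorem}

The non-linear term in Theorem \ref{thm:main} comes from a convex hull.
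The braid $\gamma$ is a product of four Dehn twists.
Three of them commute, and are described by a non-convex function $f$ with slopes $0$ and $1$, whose corners move linearly with $t$.
We show that the fourth twist has the effect of replacing $f$ with its double Legendre--Fenchel transform, that is, its convex hull.
The hull has an edge whose slope varies with $t$.
(The Legendre--Fenchel transformation was first related to the Upsilon invariant by Borodzik and Hedden \cite{BH}, for L--space knots.)

We have not tried to minimize the number of strands, and our formula takes rational values at rational points.
Thus the following remain.

\begin{question}
\begin{enumerate}
\item[(1)] What is the least $n$ such that $\HU_b$ is not piecewise linear for some $b\in B_n$?
\item[(2)] Is $\HU_b(t)$ always rational when $t$ is rational?
\end{enumerate}
\end{question}

In Section \ref{sec:braid}, we define $\gamma$ and reduce Theorem \ref{thm:main} to the calculation of an absolute value.
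Section \ref{sec:diagram} expresses $\HU_\gamma(t)$ by the Floer complex of two curves on the sphere.
Section \ref{sec:model} transfers this complex to the cylinder $T^*S^1$, and Section \ref{sec:gf} carries out the calculation there with generating functions.
Theorem \ref{thm:singular} is proved in Section \ref{sec:singular}.
All homology groups have coefficients in $\F=\Z/2\Z$.

\section{The braid}\label{sec:braid}

Let $\sigma_i$ be the standard generators of the braid group, and let
$F_{i,j}=(\sigma_i\sigma_{i+1}\cdots\sigma_{j-1})^{j-i+1}$
be the full twist on the strands $i,i+1,\dots,j$.
Our braid is
\[
\gamma=F_{2,50}\,F_{1,50}^{-1}\,F_{51,100}\,F_{31,70}^{-1}\in B_{100}.
\]
Its exponent sum is $2352-2450+2450-1560=792$.

We use the following properties from \cite[Sections 3 and 4]{FH}.
\begin{itemize}
\item[(U1)] $\HU_b(t)$ is continuous in $t$, and invariant under conjugation of $b$.
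\item[(U2)] $|\HU_{b\sigma_i}(t)-\HU_b(t)|\le t/2$.
\item[(U3)] $\HU$ is additive under split unions of braids, and $\HU_b(t)=-t\wri(b)/2$ for $b\in B_n$ and $t\le 2/n$.
\item[(U4)] $\HU_{F_{1,n}b}=\HU_b+\Upsilon_{T(n,n+1)}$ for $b\in B_n$.
\end{itemize}

For a pure braid $b\in B_{100}$, let $K_m$ be the closure of $b^m\sigma_1\cdots\sigma_{99}$.
There is a cobordism with $200$ saddles from $K_m\#K_{m'}$ to $K_{m+m'}$.
One saddle splits the sum, $100$ saddles concatenate the two braids, and $99$ saddles delete one copy of $\sigma_1\cdots\sigma_{99}$.
Hence $\Upsilon_{K_m}(t)$ is additive in $m$ up to an error of $100t$, and so
\begin{equation}\label{eq:defect}
|\Upsilon_{K_m}(t)-m\HU_b(t)|\le100t.
\end{equation}

Throughout the paper, we put
\[
a=\frac t2,\qquad u=1-50a,\qquad \rho=\frac{a}{a+2u}.
\]
If $2/51<t<2/50$, then $0<u<a$ and $1/3<\rho<1$.
Also, $\rho=t/(4-99t)$ is irrational whenever $t$ is.

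\begin{theorem}\label{thm:abs}
If $t$ is irrational and $2/51<t<2/50$, then $|\HU_\gamma(t)+396t|=2\rho u$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:model} with Lemmas \ref{lem:upper} and \ref{lem:lower}.
Let $m\to\infty$ first, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The braid $\gamma F_{31,70}$ is a split union of two $50$--braids, and has exponent sum $2352$.
By (U2) and (U3),
\[
\HU_\gamma(t)\le-1176t+1560\cdot\frac t2=-396t\qquad\text{for $t\le 2/50$}.
\]
This determines the sign in Theorem \ref{thm:abs}.
Since $2\rho u=t(2-50t)/(4-99t)$, the formula holds for irrational $t$, and then on the whole interval by (U1).
It gives
\begin{equation}\label{eq:second}
\HU_\gamma''(t)=\frac{16}{(4-99t)^3}\ge 9826\qquad\text{on $[2/51,2/50]$}.
\end{equation}

For $n\ge100$, add $n-100$ trivial strands to $\gamma$, and multiply by a power of $F_{1,n}$ large enough to make the braid positive.
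By (U3) and (U4), this adds a piecewise linear function to $\HU_\gamma$.
Hence \eqref{eq:second} still holds outside a finite set, and the second assertion follows.
\end{proof}

\section{Weighted Heegaard diagrams}\label{sec:diagram}

In this section, we replace a Heegaard diagram of $K_m$ with a diagram having a single pair of curves, at the cost of an error bounded in $m$.
Basepoints with real weights were used by Alishahi \cite{Al} to define the Upsilon invariant of a spatial graph (see also \cite{BD}).
That a change of the curve system costs only a bounded error is parallel to a property of the link spectral invariants of \cite{CGHMS}.

A \textit{weighted diagram\/} $(\ba,\bb,\lambda,\bo)$ consists of
\begin{itemize}
\item two transverse systems $\ba$, $\bb$ of $d$ disjoint circles on $S^2$,
\item a positive measure $\lambda$, supported on finitely many points off the curves, such that every component of $S^2-\ba$ and of $S^2-\bb$ has mass one, and
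\item a generator $\bo\in\mathbb{T}_\alpha\cap\mathbb{T}_\beta\subset\mathrm{Sym}^d(S^2)$.
\end{itemize}
When $d=1$, we also allow $\lambda$ to be an area form.
A periodic domain is an integral combination of the components above, so its Maslov index is twice its mass.
We require \textit{admissibility}: no non-zero periodic domain of index zero has only non-negative multiplicities.
This condition does not involve $\lambda$, and it implies that there are only finitely many non-negative domains of index one.

Let $CF$ be the $\F$--vector space with basis $\mathbb{T}_\alpha\cap\mathbb{T}_\beta$, and let $\partial$ count all holomorphic disks of index one.
This is the complex of \cite{OS} with every variable set to $1$.
It does not involve $\lambda$, either.
Define a real function $g$ on the generators by
\[
g(\bx)-g(\mathbf{y})=\mu(\phi)-2\lambda(\phi)\quad\text{for $\phi\in\pi_2(\bx,\mathbf{y})$},\qquad g(\bo)=0.
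\]
Here $\mu(\phi)$ is the Maslov index, and $\lambda(\phi)$ is the integral of the multiplicity of $\phi$.
For $s\in\R$, consider the subspace of $H_*(CF)$ represented by cycles all of whose terms have $g\ge s$.
The values of $s$ where its dimension jumps, counted with multiplicity, are called the \textit{levels\/} of the diagram.
Reversing the orientation of $S^2$ dualizes the complex and changes the signs of the levels.

We need three standard facts.
\begin{itemize}
\item[(H1)]
The levels are independent of the almost complex structure.
They are unchanged by isotopies of the curves, through admissible diagrams, which avoid the support of $\lambda$ and fix a neighborhood of $\bo$.
Indeed, the usual homotopy equivalences \cite{AE,OS} count disks of index zero with non-negative multiplicities at all marked points, so they do not decrease $g$.
\item[(H2)]
Suppose that we add two small circles meeting in two points around a new basepoint, in the region of an old basepoint.
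For a suitable almost complex structure, the new complex is the mapping cone of the difference of the two variables \cite[Proposition 6.5]{OS}.
So $CF$ is replaced with $CF\oplus CF$.
If the new point has mass one, then $g$ is unchanged on one summand and shifted by $\pm1$ on the other.
\item[(H3)]
Let $(\ba,\bb,\mathbf{w},\mathbf{z})$ be a multi-pointed diagram of a knot $K$.
Give mass $a$ to each point of $\mathbf{z}$ and mass $1-a$ to each point of $\mathbf{w}$.
Then $g=\gr_t-\gr_t(\bo)$, where $\gr_t$ is the Maslov grading minus $t$ times the Alexander grading.
Each extra pair of basepoints tensors the $t$--modified complex of \cite{OSS} with a fixed free module of rank two \cite[Proposition 5.3]{Z}.
Hence every level equals $\Upsilon_K(t)-\gr_t(\bo)$ up to an error bounded in terms of $d$.
\end{itemize}

\begin{lemma}\label{lem:move}
Let $(\ba,\bb,\lambda,\bo)$ and $(\ba,\bb,\lambda',\bo)$ be weighted diagrams.
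Suppose that $\lambda'$ is obtained from $\lambda$ by moving a total mass $M$ along paths, each of which crosses the curves at most $k$ times.
Then their levels, in increasing order, differ by at most $2kM$.
\end{lemma}

\begin{proof}
For a generator $\bx$, choose an embedded arc on each curve joining the point of $\bx$ to the point of $\bo$.
These arcs form the boundary of a domain on $S^2$.
Its multiplicities at the two ends of one of the paths differ by at most $k$.
Hence $|g(\bx)-g'(\bx)|\le2kM$, while the complex is unchanged.
\end{proof}

Write $S^2=\R^2\cup\{\infty\}$.
For $1\le j\le100$, put $z_j=(j,2)$, $q_j=(j,0)$ and $w_j=(j,-2)$.
Let $D=[0,101]\times[1,3]$ and $D'=[0,101]\times[-3,-1]$.
Let $\alpha$ be the vertical line through $(101/2,0)$ together with $\infty$.
Let $\alpha'$ be a small push-off of $\alpha$, which crosses $\alpha$ in exactly two points near $(101/2,0)$, and let $o$ be one of them.

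We regard a pure braid $b\in B_{100}$ as a diffeomorphism supported in $D$, which is the identity on a small disk $U_j$ about each $z_j$.
For $0<a<1/50$, put
\[
\mathcal{H}_m=(\alpha,\,b^m(\alpha'),\,\lambda,\,o),
\]
where $\lambda$ has mass $a$ at each $z_j$, and mass $u$ at each of $q_1$ and $q_{100}$.
From now on, $O(1)$ denotes a quantity bounded independently of $m$.

\begin{proposition}\label{prop:reduce}
For $0<t<2/50$, each level of $\mathcal{H}_m$ is equal to
\[
m\bigl(\HU_b(t)+t\wri(b)/2\bigr)+O(1).
\]
\end{proposition}

\begin{proof}
For $2\le j\le99$, let $\alpha_j$ be the boundary of a thin neighborhood of the segment $z_jw_j$, with its upper tip in $U_j$.
Let $\alpha_j'$ be a small push-off, crossing $\alpha_j$ in two points near $q_j$.
Put $\ba=\{\alpha,\alpha_2,\dots,\alpha_{99}\}$, and define $\ba'$ similarly.
Take a diffeomorphism $\varepsilon$ supported in $D'$ which permutes the points $w_j$ cyclically, so that the segments $z_jw_j$ and their images under $b^m\varepsilon$ form a bridge presentation of $K_m$.
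With $\bb=b^m\varepsilon(\ba')$, we obtain a diagram $(\ba,\bb,\mathbf{w},\mathbf{z})$ of $K_m$.
Let $\bo$ consist of $o$ and one point from each $\alpha_j\cap\alpha_j'$.

We check admissibility.
Let $P_j$ and $Q_j$ be the components of $S^2-\ba$ and $S^2-\bb$ containing $q_j$.
A non-negative periodic domain of index zero vanishes at every $q_j$, so it has the form $\sum c_j(P_j-Q_j)$.
At the point of $\bo$ between $P_j$ and $P_{j'}$, both $c_j-c_{j'}$ and $c_{j'}-c_j$ occur as multiplicities.
Thus all $c_j$ are equal, and the domain is zero.
The same argument applies to all diagrams below.

Start with the weights of (H3).
For $2\le j\le99$, move the mass at $z_j$ within $U_j$ across the tips of $\alpha_j$ and $\alpha_j'$.
At the same time, move the total mass $100(1-a)=98+2u$ of $\mathbf{w}$ along paths outside $D$, so that $q_2,\dots,q_{99}$ receive mass one each, and $q_1,q_{100}$ receive mass $u$ each.
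Every component again has mass one.
The diagram does not depend on $m$ in the disks $U_j$ or outside $D$, so Lemma \ref{lem:move} shows that the levels change by $O(1)$.

Now $D'$ contains no mass, so we can undo $\varepsilon$ by an isotopy.
The curves $\alpha_j$ and $b^m(\alpha_j')$ bound disks containing no mass other than $q_j$.
We shrink them to small circles around $q_j$, and delete them by (H2), using $q_1,\dots,q_{100}$ as the basepoints.
The remaining curves miss the disks $U_j$, so the result is $\mathcal{H}_m$.
By (H1) and (H3), each level of $\mathcal{H}_m$ is
\begin{equation}\label{eq:level}
\Upsilon_{K_m}(t)-\gr_t(\bo)+O(1).
\end{equation}

To find $\gr_t(\bo)$, assume for the moment that $a<1/100$.
Before applying $b^m$, isotope $\alpha$ and $\alpha'$ so that their left sides meet $D$ in $50$ thin vertical fingers ending around $z_1,\dots,z_{50}$.
Move the masses at these points across the tips of the fingers, and move mass $50a$ from $q_{100}$ to $q_1$.
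This is possible because $50a<u$.
Then both curves can be isotoped off $D$, and we reach a diagram independent of $m$.
Hence \eqref{eq:level} is $O(1)$.
By \eqref{eq:defect} and (U3),
\[
\gr_t(\bo)=-mt\wri(b)/2+O(1)
\]
for each $t\in(0,1/50)$.
Since $\gr_t(\bo)$ is an affine function of $t$, the same holds for every $t$.
The conclusion follows from \eqref{eq:defect} and \eqref{eq:level}.
\end{proof}

\section{An area-preserving model}\label{sec:model}

In this section and the next, $t$ is fixed as in Theorem \ref{thm:abs}, and $\delta>0$ is small.
The constants in $O(\delta)$, $O(m)$ and $O(\delta m)$ are independent of both $\delta$ and $m$.

Let $(x,p)\in\R/\Z\times\R$ be the coordinates of $T^*S^1$, with the standard area form.
For a Hamiltonian $H$, let $\varphi_H^s$ be the flow of $\dot x=\partial H/\partial p$, $\dot p=-\partial H/\partial x$, and put $\varphi_H=\varphi_H^1$.

Set $A=-u-a$ and $B=u$.
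With $s_+=\max\{s,0\}$, define
\begin{equation}\label{eq:f}
f(p)=(A-p)_+-(-u-p)_++(p-B)_+=
\begin{cases}
-a & \text{for $p\le A$},\\
p+u & \text{for $A\le p\le -u$},\\
0 & \text{for $-u\le p\le B$},\\
p-u & \text{for $B\le p$}.
\end{cases}
\end{equation}
Smooth $f$ within distance $\delta$ of its corners to obtain $f_\delta$ with $0\le f_\delta'\le1$.
Then $|f_\delta-f|\le\delta$, and $\varphi_{f_\delta}$ is a product of Dehn twists along the circles $p=A$, $p=-u$ and $p=B$.

Next, for $|x|\le1/2$, put
\[
e(x,p)=40a\Bigl(\frac{x^2}{\delta^2}+\frac{p^2}{R^2}\Bigr),\qquad R=\frac{40a}{\pi\delta}.
\]
The set $\{e\le s\}$ has area $s$, as long as it lies in $|x|<1/2$, so the flow of $e$ has period one there.
Smooth the function $-(40a-s)_+$ within distance $\delta$ of its corner to obtain $h(s)$ with $0\le h'\le1$, and put $H=h\circ e$.
Then $-40a\le H\le0$, and $\varphi_H$ is a Dehn twist along the long thin ellipse $e=40a$.

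Put $\varphi=\varphi_{f_\delta}\circ\varphi_H$.
It is the identity outside the union $\Omega$ of four thin annuli, whose area is $O(\delta)$.
Let $\alpha$ be the zero section and $o=(1/2,0)$.
Let $\alpha'$ be the graph of $\chi'$, where $\chi$ is a Morse function on the circle with $|\chi|,|\chi'|\le\delta$ and $\chi(1/2)=0$, whose only critical points are $1/2$ and a nearby point.
We choose $\chi$ generically so that every $\varphi^m(\alpha')$ is transverse to $\alpha$.

Take an annulus $N$ slightly larger than the union of $\Omega$, $\{A\le p\le B\}$ and $\{e\le40a\}$.
Each half of $N-\alpha$ has area at most $22a+O(\delta)<1/2$.
Cap off $N$ with two disks to form a sphere with an area form $\omega$, so that each side of $\alpha$ has area one.
Then each cap has area greater than $1/2$.
We extend $\varphi|_N$ over the caps by the identity.

The complement of $\Omega\cup\{|p|\le\delta\}$ in the sphere has three components of area $O(\delta)$ inside the ellipse, and seven other components.
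Table \ref{table:regions} lists the latter, with their areas up to $O(\delta)$.
We place the points $z_j$, $q_1$ and $q_{100}$ as indicated, and define $\lambda$ as in Section \ref{sec:diagram}.

\begin{table}[h]
\begin{tabular}{l|c|l}
component & area & points\\
\hline
outside the ellipse, $-u<p<0$ & $u$ & $q_1$\\
outside, $A<p<-u$ & $a$ & $z_1$\\
outside, $p<A$ (with the lower cap) & $29a$ & $z_2,\dots,z_{30}$\\
inside, $p<A$ & $20a$ & $z_{31},\dots,z_{50}$\\
inside, $p>B$ & $20a$ & $z_{51},\dots,z_{70}$\\
outside, $p>B$ (with the upper cap) & $30a$ & $z_{71},\dots,z_{100}$\\
outside, $0<p<B$ & $u$ & $q_{100}$
\end{tabular}
\caption{The seven components.}\label{table:regions}
\end{table}

Let $D$ be the complement of an open disk which misses $\Omega$, meets $\alpha$ in one arc, and contains $q_1$, $q_{100}$ and $\alpha\cap\alpha'$.
There is a proper arc in $D$ through $z_1,\dots,z_{100}$, which visits the components in the order of the table and runs up the long axis of the ellipse.
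It meets $\alpha$ once and each of the four twisting curves twice.
Straightening this arc, we obtain the configuration of Section \ref{sec:diagram}.
The curves $p=A$, $p=-u$, $p=B$ and $e=40a$ become the standard curves for $F_{2,50}$, $F_{1,50}$, $F_{51,100}$ and $F_{31,70}$.

Up to smoothing, each of the four twists is generated by plus or minus the area coordinate, measured from the boundary, on the disk which its curve bounds in $D$.
By \eqref{eq:f} and the definition of $H$, the signs are $+,-,+,-$.
Hence, for one orientation of the sphere, $\varphi$ represents $\gamma$ or its conjugate by $F_{31,70}$.
Proposition \ref{prop:reduce} shows that each level of $(\alpha,\varphi^m(\alpha'),\lambda,o)$ has absolute value
\begin{equation}\label{eq:abs}
m\,|\HU_\gamma(t)+396t|+O(1).
\end{equation}

\begin{lemma}\label{lem:area}
If $\lambda$ is replaced with $\omega$, then the levels change by $O(\delta m)$.
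\end{lemma}

\begin{proof}
Let $y\in\alpha\cap\varphi^m(\alpha')$, and let $\ell$ be an arc of $\alpha'$ from $o$ to $\varphi^{-m}(y)$.
Then $\varphi^m(\ell)$ and an arc of $\alpha$ bound a domain $\phi$ with multiplicity zero on the upper cap.
We show that all multiplicities of $\phi$ are $O(m)$.

The multiplicity at $q\in N$ is the intersection number in $T^*S^1$ of $\partial\phi$ with the upward vertical ray from $q$.
The arc of $\alpha$ contributes at most one.
Let $\psi_s$ be the isotopy from the identity to $\varphi^m$ consisting of the $2m$ flows of $H$ and $f_\delta$, and put $q_0=\varphi^{-m}(q)$.
The intersection number of $\psi_s(\ell)$ with the ray from $\psi_s(q_0)$ is initially $0$ or $\pm1$.
It changes only when an endpoint of $\psi_s(\ell)$ crosses the ray.

The signed number of such crossings during one flow is bounded by an absolute constant.
For $f_\delta$, the relative horizontal displacement of two points is linear in time and at most one.
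For $H$, rescale $x$ and $p$ so that the ellipses are round.
Then concentric circles rotate by at most $2\pi$, and so the vector joining two points turns by at most $3\pi$.
This proves the bound.

Since $\varphi^m(\alpha')\subset\Omega\cup\alpha'$, the multiplicity of $\phi$ is constant on each component in Table \ref{table:regions}.
The masses of such a component for $\omega$ and $\lambda$ differ by $O(\delta)$, and the rest of the sphere has area $O(\delta)$.
Hence $\omega(\phi)-\lambda(\phi)=O(\delta m)$, so $g(y)$ changes by $O(\delta m)$.
\end{proof}

For $(\alpha,\varphi^m(\alpha'),\omega,o)$, the complex $CF$ is the Lagrangian Floer complex of two equators.
Let $\partial_0$ count only the disks which miss both caps.
Then $(CF,\partial_0)$ is the Floer complex of the same two curves in $T^*S^1$.

Kislev and Shelukhin \cite[Section 1.2]{KS} proved that the boundary depth of the Floer complex of two equators of $S^2$, that is, the length of the longest finite bar, is at most a quarter of the total area.
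We use this to compare the sphere with the cotangent bundle, following the idea of Shelukhin \cite{Sh}.

\begin{lemma}\label{lem:local}
The differentials $\partial$ and $\partial_0$ give the same levels.
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ be the ring of polynomials over $\F$ in a variable $v$ of degree $-1$, with non-negative real exponents.
Grade $CF\otimes\mathcal{R}$ by $g$, and count each disk $\phi$ with coefficient $v^{2\omega(\phi)}$.
By Gaussian elimination, either complex is a direct sum of copies of $\mathcal{R}$ and pieces $\mathcal{R}\xrightarrow{v^r}\mathcal{R}$.
The levels are the degrees of the copies of $\mathcal{R}$.
There are exactly two in either case, since both Floer homology groups have rank two.
For $\partial$, the exponents $r$ are twice the lengths of the finite bars.
The sphere has area two, so $r\le1$.

Since each cap has area greater than $1/2$, there is $\kappa>1$ such that $\partial\equiv\partial_0$ modulo $v^\kappa$.
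Consider the homology of this common quotient complex.
A copy of $\mathcal{R}$ contributes a summand $\mathcal{R}/v^\kappa$ generated in the same degree.
A piece with $r\ge\kappa$ contributes two summands $\mathcal{R}/v^\kappa$, and a piece with $r<\kappa$ contributes a module killed by $v^r$.
The number and the degrees of the summands $\mathcal{R}/v^\kappa$ are determined by the homology, as we see by multiplying it by $v^{\kappa'}$ with $\kappa'$ slightly less than $\kappa$.
The decomposition for $\partial$ gives only two such summands.
Hence $\partial_0$ has no piece with $r\ge\kappa$, and the levels agree.
\end{proof}

Finally, we recall the spectral invariants of Viterbo \cite{V}.
Let $\psi$ be the time-one map of a Hamiltonian $H_s$ on $T^*S^1$ such that $H_s$ and $dH_s$ vanish at $o$.
The curve $\psi(\alpha)$ has a generating function $S\colon E=S^1\times\R^k\to\R$ which is quadratic at infinity.
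This means that $S$ differs from a non-degenerate quadratic form on $\R^k$, say of index $\nu$, by a function with bounded fiberwise gradient.
We normalize $S$ so that the critical value corresponding to $o$ is zero.
Put $E^s=\{S\le s\}$, and write $E^{-\infty}$ for $E^s$ with $s$ very negative.
Then $H_\nu(E,E^{-\infty})=\F$, and we define
\[
c(\psi)=\inf\{s\mid H_\nu(E^s,E^{-\infty})\to H_\nu(E,E^{-\infty})\text{ is onto}\}.
\]
This is independent of the choice of $S$, and has the following properties (see \cite{MO,V} and \cite[Section 2]{MVZ}).
\begin{itemize}
\item[(G1)] If $\psi$ and $\psi'$ are generated by $H_s$ and $H_s'$, then $c(\psi')-c(\psi)\le\int_0^1\sup(H_s-H_s')\,ds$.
In particular, $H_s\le H_s'$ implies $c(\psi)\ge c(\psi')$.
\item[(G2)] Normalize the action on the Floer complex of $\alpha$ and $\psi(\alpha)$ to vanish at $o$.
Then, up to sign, $c(\psi)$ is the spectral value of one of the two homogeneous generators of Floer homology.
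\end{itemize}
Our Hamiltonians need not have compact support.
However, their flows change $p$ at bounded speed, so they can be cut off far from the orbit of $\alpha$.

Put $c_m=c(\varphi^m)$.

\begin{proposition}\label{prop:model}
$m\,|\HU_\gamma(t)+396t|=2|c_m|+O(\delta m)+O(1)$.
\end{proposition}

\begin{proof}
On $(CF,\partial_0)$, the function $g$ is the Maslov grading minus twice the action, where both vanish at $o$.
The flows of $f_\delta$ and $H$ fix a neighborhood of $o$, so the homology lies in gradings between $-1$ and $1$.
By (G2), one of the levels is $\pm2c(\varphi^m\circ\varphi_{-\chi})+O(1)$.
By (G1), this is $\pm2c_m+O(1)$.
Now apply \eqref{eq:abs} and Lemmas \ref{lem:area} and \ref{lem:local}.
\end{proof}

\section{Generating functions}\label{sec:gf}

It remains to estimate $c_m$.
For a function $F$ on $\R$, its Legendre--Fenchel transform is $F^*(v)=\sup_p\{vp-F(p)\}$.
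For the function \eqref{eq:f}, we have
\begin{equation}\label{eq:legendre}
f^*(v)=\max\{a+Av,\,Bv\}\quad\text{for $0\le v\le1$},\qquad f^*(\rho)=\rho u.
\end{equation}
The corner of $f$ at $-u$ does not appear here.
On $[A,B]$, the convex hull of $f$ is $f^{**}(p)=\rho(p-u)$.
We will see that $-c_m/m$ is close to $f^{**}(0)=-\rho u$.
Without the twist $\varphi_H$, it would be $f(0)=0$.

We compare $\varphi$ with maps having explicit generating functions of the broken geodesic type \cite{C}.
Let $F(p)$ be a smooth function which vanishes near $0$, and has slope $0$ near $-\infty$ and slope $1$ near $+\infty$.
Let $W(x)$ be a smooth function on $\R/\Z$ which vanishes near $1/2$.
For $\bx=(x_0,\dots,x_m)$ in $X=\R^{m+1}/\Z(1,\dots,1)$ and $\bp=(p_0,\dots,p_{m-1})\in\R^m$, put
\[
S(\bx,\bp)=\sum_{i=0}^{m-1}\bigl(p_i(x_{i+1}-x_i)-F(p_i)+W(x_i)\bigr).
\]

\begin{lemma}\label{lem:minimax}
Let $\psi=(\varphi_F\circ\varphi_{-W})^m$.
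\begin{itemize}
\item[(1)] If $0<x_{i+1}-x_i<1$ for all $i$, then $c(\psi)\le\sum_{i=0}^{m-1}\bigl(F^*(x_{i+1}-x_i)+W(x_i)\bigr)$.
\item[(2)] For any continuous map $\bp\colon X\to\R^m$, we have $c(\psi)\ge\inf_{\bx}S(\bx,\bp(\bx))$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $x_m\in\R/\Z$ as the base variable, and $p_i$ and $v_i=x_{i+1}-x_i$ as the fiber variables.
Then $S-\sum p_iv_i$ has bounded gradient, and $\sum p_iv_i$ has index $m$.
The fiberwise critical points are given by
\[
p_0=W'(x_0),\qquad p_i=p_{i-1}+W'(x_i),\qquad x_{i+1}=x_i+F'(p_i),
\]
and $\partial S/\partial x_m=p_{m-1}$.
Thus $S$ generates $\psi(\alpha)$, and its critical value at $o$ is zero.

For $\bx$ as in (1), $S(\bx,\bp)\to-\infty$ as $|\bp|\to\infty$.
So a large ball in $\{\bx\}\times\R^m$ is a cycle of $(E,E^{-\infty})$.
If $S$ is bounded below on the graph of a continuous map $\bp(\bx)$, then $(\bx,\bp)\mapsto\bp-\bp(\bx)$ is a map
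\[
(E,E^{-\infty})\to(\R^m,\R^m-\{0\})
\]
which sends this ball to the generator.
Applying this to the zero map, we see that the ball generates $H_m(E,E^{-\infty})$, which gives (1).
In (2), if $s$ is less than the infimum, then the map above sends $E^s$ into $\R^m-\{0\}$.
Hence $E^s$ does not carry the generator.
\end{proof}

\begin{lemma}\label{lem:upper}
$c_m\le m(\rho u+5\delta)$.
\end{lemma}

\begin{proof}
Choose $W\ge0$ which vanishes for $2\delta\le|x|\le1/2$ and equals $40a$ on the projection of the support of $H$.
Then $-W\le H$, so $c_m\le c((\varphi_{f_\delta}\circ\varphi_{-W})^m)$ by (G1).
Choose $x_i$ with $|x_i-i\rho|\le2\delta$ and $W(x_i)=0$.
Then $|x_{i+1}-x_i-\rho|\le4\delta$.
Since $f_\delta^*\le f^*+\delta$, the conclusion follows from \eqref{eq:legendre} and Lemma \ref{lem:minimax}(1).
\end{proof}

\begin{lemma}\label{lem:lower}
$c_m\ge m(\rho u-\delta)-8a$.
\end{lemma}

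\begin{proof}
On the rectangle $|x|\le2\delta/3$, $|p|\le2R/3$, we have $H\le-40a/9<-4a$.
Choose $W$ supported in $|x|\le\delta/15$, with $0\le W\le4a$ and $W=4a$ near $0$.
Choose also a smooth function $G(p)\ge0$ such that
\[
G=0\ \text{ for $|p|\le1$},\qquad G=4a\ \text{ for $|p|\ge 2R/3$},\qquad |G'|\le3\delta/5.
\]
This is possible for small $\delta$, since $(3\delta/5)(2R/3)=16a/\pi>4a$.
Then
\begin{equation}\label{eq:compare}
H(x,p)\le G(p)-W(x-sG'(p))\qquad\text{for $0\le s\le1$}.
\end{equation}
Indeed, the right hand side is at least $-4a$, and it can be negative only in the rectangle.
The right hand side of \eqref{eq:compare} generates $\varphi_G^s\circ\varphi_{-W}^s$.
Hence (G1) gives
\[
c_m\ge c\bigl((\varphi_F\circ\varphi_{-W})^m\bigr),\qquad\text{where $F=f_\delta+G$}.
\]
Note that $F\le f+\delta$ on $[A,B]$.
By Lemma \ref{lem:minimax}(2), it suffices to prove the next claim.

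\begin{claim}\label{cl:response}
There is a continuous map $\bp\colon X\to[A,B]^m$ such that
\[
\sum_{i=0}^{m-1}\bigl(p_i(x_{i+1}-x_i)-f(p_i)+W(x_i)\bigr)\ge m\rho u-8a\qquad\text{for all $\bx\in X$}.
\]
\end{claim}

\begin{proof}
On $[A,B]$, write $f(p)=\rho(p-u)+f_0(p)$.
Then $f_0(A)=f_0(B)=0$.
Since $u<a$, we have $0\le f_0\le2\rho u\le2a/3$ and $B-A\le3a$.
With $y_i=x_i-i\rho$, the required inequality is
\begin{equation}\label{eq:goal}
\sum_{i=0}^{m-1}p_i(y_{i+1}-y_i)-\sum_{i=0}^{m-1}f_0(p_i)+\sum_{i=0}^{m-1}W(x_i)\ge-8a.
\end{equation}
Roughly, we take $p_i=A$ until $y_i$ reaches its minimum, and $p_i=B$ afterwards.
Ties for the minimum force an interpolation, and we arrange that its cost is paid by $W$.

Choose a continuous function $r\colon\R\to\R$ such that $r(x+1)=r(x)+1$, $|r(x)-x|\le1/2$, and $r(x)=\lfloor x\rfloor+1/2$ whenever $W(x)<4a$.
Since $\rho$ is irrational, there is $\eta\in(0,1/9)$ smaller than the distance from $j\rho$ to $\Z$ for all $1\le j\le m$.
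For $0\le i\le m$, put
\[
\bar y_i=r(x_i)-i\rho,\qquad y_*=\min_i\bar y_i,\qquad J(\bx)=\{i\mid\bar y_i<y_*+\eta\}.
\]
If $i\ne j$ and $W(x_i),W(x_j)<4a$, then $\bar y_i-\bar y_j\in(j-i)\rho+\Z$.
So at most one $i\in J(\bx)$ has $W(x_i)<4a$.
Allowing for the index $m$, we obtain
\begin{equation}\label{eq:wall}
\sum_{i=0}^{m-1}W(x_i)\ge4a(k-1),\qquad\text{where $|J(\bx)|=k+1$}.
\end{equation}

For a non-empty subset $J=\{j_0<\dots<j_k\}$ of $\{0,\dots,m\}$, let $Y_J\subset[A,B]^m$ be the set of sequences satisfying the following.
\begin{itemize}
\item $p_i=A$ for $i<j_0$, and $p_i=B$ for $i\ge j_k$.
\item On each block $j_{l-1}\le i<j_l$, the sequence is non-increasing, and at most one term is different from $A$ and $B$.
\end{itemize}
The possibilities on one block form an arc from $(A,\dots,A)$ to $(B,\dots,B)$.
Hence $Y_J$ is homeomorphic to a $k$--cube.
Also, $J\subset J'$ implies $Y_J\subset Y_{J'}$.
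Let $\Delta$ be the simplex with vertices $0,\dots,m$.
By induction on skeleta, there is a continuous map $\Delta\to[A,B]^m$ sending the face spanned by $J$ into $Y_J$ for every $J$.
Define $\bp(\bx)$ to be the image of the point whose barycentric coordinates are proportional to $(y_*+\eta-\bar y_i)_+$.
Then $\bp$ is continuous on $X$, and $\bp(\bx)\in Y_{J(\bx)}$.

Fix $\bx$, and let $|J(\bx)|=k+1$.
At most $k$ terms $p_i$ are different from $A$ and $B$, so
\begin{equation}\label{eq:bump}
\sum_{i=0}^{m-1}f_0(p_i)\le\frac{2a}{3}k.
\end{equation}
Put $p_{-1}=p_m=0$.
Summation by parts gives
\[
\sum_{i=0}^{m-1}p_i(y_{i+1}-y_i)=\sum_{i=0}^{m}(p_{i-1}-p_i)(y_i-y_*).
\]
Since $A<0<B$, the inequality $p_i>p_{i-1}$ can hold only for $i\in J(\bx)$, including the cases $i=0$ and $i=m$.
Thus the total increase of the sequence, which equals its total decrease, is at most $3a(k+1)$.
We have $y_i-y_*\ge-1/2$ for all $i$, and $y_i-y_*\le1/2+\eta$ for $i\in J(\bx)$.
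Hence
\begin{equation}\label{eq:parts}
\sum_{i=0}^{m-1}p_i(y_{i+1}-y_i)\ge-3a(k+1)(1+\eta)\ge-\frac{10a}{3}(k+1).
\end{equation}
By \eqref{eq:wall}, \eqref{eq:bump} and \eqref{eq:parts}, the left hand side of \eqref{eq:goal} is at least
\[
-\frac{10a}{3}(k+1)-\frac{2a}{3}k+4a(k-1)=-\frac{22a}{3}>-8a.\qedhere
\]
\end{proof}

This proves Lemma \ref{lem:lower}, and completes the proofs of Theorems \ref{thm:abs} and \ref{thm:main}.
\end{proof}

\section{Singular points of Upsilon invariants}\label{sec:singular}

A piecewise linear function needs many singular points to stay close to a large multiple of a strictly convex function.
This gives our second theorem.

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Let $K_m$ be the closure of $\gamma^m\sigma_1\cdots\sigma_{99}$.
By \eqref{eq:defect}, we have $|\Upsilon_{K_m}-m\HU_\gamma|\le4$ on $[2/51,2/50]$.
Suppose that $\Upsilon_{K_m}$ is linear on a subinterval $[t-s,t+s]$.
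Its second difference vanishes, so \eqref{eq:second} gives
\[
9826\,ms^2\le m\bigl(\HU_\gamma(t-s)-2\HU_\gamma(t)+\HU_\gamma(t+s)\bigr)\le16.
\]
Hence $2s<1/(10\sqrt m)$, which proves the first assertion.

In particular, the singular points of the functions $\Upsilon_{K_m}$ form a dense subset of $[2/51,2/50]$.
If these functions generated a group of finite rank, then all of them would be rational linear combinations of finitely many.
Their singular points would then lie in a finite set, a contradiction.
\end{proof}

\end{document}
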